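\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\widehat{O}}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title{On the computation of largest empty boxes in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give faster exact algorithms for finding an axis-parallel box of largest volume that avoids $n$ given points of $[0,1]^d$, that is, for computing the dispersion of a point set. The running time is $n^{2+o(1)}$ for $d=3$ and $n^{(2d+1)/3+o(1)}$ for every fixed $d\ge4$. The previous exponents, due to Chan, were $5/2$ and $(5d+2)/6$. For boxes anchored at the origin and $d\ge4$ we lower the exponent from $d/3+\lfloor d/2\rfloor/6$ to $d/3$. This removes the gap between the bounds known for this problem and for the hypervolume indicator. The algorithms are deterministic. They rest on a dichotomy for the points that prevent an optimal box from growing: either two of its coordinates can be merged into a single variable, or every unmerged coordinate can be confined to a short list.
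\end{abstract}

\section{Introduction}

The dispersion of a finite set $P\subseteq[0,1]^d$ is the largest volume of an axis-parallel box in the cube that contains no point of $P$. It is a standard measure of uniformity in the theory of quasi-Monte Carlo methods \cite{RT96,BC22}. Its computation is known as the largest empty box problem, and has been studied in computational geometry since the 1980s \cite{NLH84,CDL86,AS87}.

In the plane, the algorithms of \cite{CDL86,AS87} run in time $n\log^{O(1)}n$, where $n=|P|$. For $d\ge3$, the early algorithms \cite{BK10,DJ13} went through all maximal empty boxes. There can be of the order of $n^d$ such boxes, and of the order of $n^{\lfloor d/2\rfloor}$ if the boxes are anchored at the origin \cite{KRSV08}. Both versions of the problem are W[1]-hard with respect to the dimension \cite{GKWW12}. One therefore expects the exponent of $n$ to grow with $d$, and the question is how small it can be made.

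The best bounds that we know of are those of Chan \cite{Cha23}. Up to factors $n^{o(1)}$, they are $n^{5/2}$ for $d=3$ and $n^{(5d+2)/6}$ for $d\ge4$, and $n^{d/3+\lfloor d/2\rfloor/6}$ for anchored boxes. For $d\ge4$ he treats the problem as the maximization of a function over the complement of a union of orthants. The \emph{volume} of such a union, called the hypervolume indicator, can be computed in time $n^{d/3}\log^{O(1)}n$ \cite{Cha13}. This leaves the problem of whether the largest anchored box in the complement can be found as quickly.

We show that it can, up to a factor $n^{o(1)}$, and we obtain a corresponding improvement for arbitrary boxes in every dimension $d\ge3$. Table \ref{tab} lists the exponents. These are upper bounds, and we do not prove that they are optimal.

\begin{table}[htb]
\caption{Exponent of $n$ in the running time.}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
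\hline
 & Chan \cite{Cha23} & Section \ref{sec:main}\\
\hline
anchored boxes, $d\ge4$ & $d/3+\lfloor d/2\rfloor/6$ & $d/3$\\
arbitrary boxes, $d=3$ & $5/2$ & $2$\\
arbitrary boxes, $d\ge4$ & $(5d+2)/6$ & $(2d+1)/3$\\
\hline
\end{tabular}
\end{center}
\end{table}

As in \cite{Cha13,Cha23}, we alternate between cutting the search space into cells and simplifying the constraints in each cell. The cutting goes back to Overmars and Yap \cite{OY91}. It quickly reduces the number of constraints that involve three or more coordinates, and the difficulty lies in those that involve only two. Expressing one coordinate as a monotone step function of another is also a device from \cite{Cha23}. What we add is a rule for when to do so. If a coordinate of an optimal solution is blocked by a constraint on two unmerged coordinates, we merge these two for the rest of the computation, which can happen only a bounded number of times. Otherwise every unmerged coordinate is blocked by one of the few remaining constraints or by the end of its range. It then has few possible values, and almost all constraints on two coordinates can be discarded.

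Section \ref{sec:prel} reduces the box problems to an orthant problem and describes the subproblems met during the recursion. Section \ref{sec:steps} contains the cutting and simplification steps, and Section \ref{sec:alg} combines them into an algorithm. The main results are derived in Section \ref{sec:main}, and Section \ref{sec:conc} lists some remaining questions. The proof of a search lemma is deferred to the appendix.

\section{Preliminaries}\label{sec:prel}

We first recall the link between empty boxes and orthants. We then define a wider class of problems, which is closed under the operations of our algorithm.

\subsection{Background on empty boxes}

Let $P\subseteq[0,1]^d$ have $n\ge2$ points. A \emph{box} is a set $\prod_{i=1}^d(a_i,b_i)$ with $0\le a_i<b_i\le1$, and an \emph{anchored box} is a set $\prod_{i=1}^d[0,x_i)$ with $0<x_i\le1$. Either is \emph{empty} if it is disjoint from $P$. We work on a real RAM with arithmetic operations and comparisons. The dimension is fixed, and implied constants may depend on it. We write $\Oh(T)$ for a quantity that is at most $T\cdot2^{O(\sqrt{\log n})}$, so that $\Oh(n^\gamma)\le n^{\gamma+o(1)}$.

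\begin{defi}
Let $D\ge3$, and let $F:(0,\infty)^D\to(0,\infty)$ be nondecreasing in each coordinate. The input of an \emph{orthant problem} for $F$ consists of at most $n$ vectors $q\in\R^D$ and of sets $L_1,\dots,L_D$, each containing at most $n+1$ positive numbers. The task is to maximize $F(x)$ over those $x\in L_1\times\dots\times L_D$ for which no input vector satisfies $q_j<x_j$ for all $j$.
\end{defi}

We will use the two objective functions
\[
U(x)=\prod_{j=1}^Dx_j\qquad\text{and, when }D=2d,\qquad V(x)=\prod_{i=1}^d(x_{2i-1}+x_{2i}).
\]
In the second case the coordinates $2i-1$ and $2i$ are said to be \emph{opposite}. An orthant problem for $V$ is \emph{centered} if every input vector satisfies $q_{2i-1}=-q_{2i}$ for $i=1,\dots,d$. The next lemma is standard; compare \cite{Cha23}.

\begin{lemma}\label{lem:red}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] Finding a largest empty anchored box is an orthant problem for $U$ with $D=d$.
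\item[(ii)] If centered problems can be solved in time $\Oh(n^\gamma)$ for some $\gamma>1$, then a largest empty box can be found in time $\Oh(n^\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The input vectors are the points of $P$, and $L_j$ consists of $1$ and of the positive $j$th coordinates of these points. Rounding $x_j\in(0,1]$ up to the nearest element of $L_j$ changes none of the conditions $p_j<x_j$ and does not decrease the volume.

(ii) Consider a more general task. We are given a box $W$, at most $n$ points in $W$, and numbers $o_1,\dots,o_k$, where $o_i$ lies in the $i$th side of $W$. We seek a largest empty box inside $W$ with $a_i<o_i<b_i$ for all $i\le k$. Let $T_k(n)$ be the time needed. The original problem is the case $k=0$, $W=(0,1)^d$.

If there are no points, the answer is $W$. Otherwise, for $k<d$, let $o_{k+1}$ be a median of the $(k+1)$th coordinates of the points. A box either satisfies $a_{k+1}<o_{k+1}<b_{k+1}$, or lies in one of the two open parts into which this value divides $W$. Each part holds at most $n/2$ points, so
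\begin{equation}\label{eq:median}
T_k(n)\le2T_k(n/2)+T_{k+1}(n)+O(n).
\end{equation}

For $k=d$, write the box as $\prod_i(o_i-x_{2i-1},o_i+x_{2i})$ with all $x_j>0$. Its volume is $V(x)$. It contains a point $p$ exactly when $q_j<x_j$ for all $j$, where $q_{2i-1}=o_i-p_i$ and $q_{2i}=p_i-o_i$. Let $L_j$ consist of the positive numbers $q_j$ and of the distance from $o$ to the corresponding facet of $W$. Rounding up as in (i), we obtain a centered problem. Thus $T_d(n)=\Oh(n^\gamma)$. Since $\gamma>1$, \eqref{eq:median} gives the same bound for $T_{d-1},\dots,T_0$.
\end{proof}

\subsection{Instances and obstacles}

An \emph{interval} of a list is a set of consecutive entries. A \emph{suffix} is an interval that is empty or contains the last entry.

\begin{defi}\label{def:inst}
An \emph{instance} $\I$ consists of the following data.
\begin{enumerate}
\item A partition $\G$ of $\{1,\dots,D\}$ into \emph{groups} of size one or two, called \emph{singles} and \emph{pairs}.
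\item A finite list $L_g$ for each $g\in\G$. For a single, it is an increasing list of positive numbers. For a pair, it is a list of distinct vectors in $(0,\infty)^g$, along which one coordinate is nondecreasing and the other is nonincreasing.
\item A family of \emph{obstacles} $B=\prod_{g\in\G}B_g$. Here $B_g$ is a nonempty interval of $L_g$, and it is a suffix if $g$ is a single.
\end{enumerate}
We regard $\prod_gL_g$ as a subset of $(0,\infty)^D$. The \emph{feasible set} $X(\I)$ consists of the points of this product that lie in no obstacle. We let $\opt(\I)$ be the maximum of $F$ on $X(\I)$, or $0$ if this set is empty.
\end{defi}

We write $L_j$ and $B_j$ when $g=\{j\}$. Lists are stored as arrays, and intervals by their end indices. The \emph{size} of an instance is the number of its obstacles plus the total length of its lists. After sorting, an orthant problem is an instance with only singles: the vector $q$ gives the obstacle with $B_j=\{t\in L_j:t>q_j\}$. Here and below, empty obstacles are dropped, and so are instances having an empty list.

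\begin{defi}
The \emph{support} of an obstacle $B$ is the set of groups $g$ with $B_g\ne L_g$. The obstacle is \emph{heavy} if the groups of its support together contain at least three coordinates. It is a \emph{corner} if its support consists of two singles.
\end{defi}

An obstacle that is neither heavy nor a corner has at most one group in its support.

To \emph{restrict} an instance to sublists $L_g'\subseteq L_g$, we replace each $B_g$ by $B_g\cap L_g'$. Intervals remain intervals and suffixes remain suffixes. The result is therefore an instance, and its feasible set is $X(\I)\cap\prod_gL'_g$. It can be computed in linear time by counting the retained entries that precede each position. When every $L_g'$ is an interval of $L_g$, we call $\prod_gL'_g$ a \emph{cell}.

\section{Cutting and simplifying an instance}\label{sec:steps}

The first step is a weighted form of the partitions used in \cite{OY91,Cha13,Cha23}. Given weights $\lambda_g$ and a set $S\subseteq\G$, we write $\lambda(S)=\sum_{g\in S}\lambda_g$. We also put $K=(2^D+1)^D$.

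\begin{lemma}\label{lem:cut}
Let $\I$ be an instance of size $m$ with at most $N$ obstacles. Let $r\ge2$ be an integer, and let $\lambda_g\in\{0,\dots,6\}$ for $g\in\G$. In time $r^{O(1)}m$ one can partition $\prod_gL_g$ into at most $Kr^{\lambda(\G)}$ cells so that every cell $Q=\prod_gQ_g$ has the following properties:
\begin{enumerate}
\item[(i)] $|Q_g|\le\lceil|L_g|\,r^{-\lambda_g}\rceil$ for all $g\in\G$;
\item[(ii)] for every $S\subseteq\G$, the restriction of $\I$ to $Q$ has at most $Nr^{-\lambda(S)}$ obstacles with support $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $B$ \emph{crosses} a cell $Q$ in $g$ if $\emptyset\ne B_g\cap Q_g\ne Q_g$. Equivalently, one of the two ends of $B_g$ falls in a gap between consecutive entries of $Q_g$. An obstacle that crosses a subcell of $Q$ in $g$ also crosses $Q$ in $g$. Let $N_S(Q)$ be the number of obstacles that cross $Q$ in every $g\in S$.

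We start with the whole product and treat the groups one after another. When $g$ is treated, put $\rho=r^{\lambda_g}$, and split the side $Q_g$ of each current cell $Q$ as follows. For each $S\ni g$, mark the ends of $B_g$ that fall in gaps of $Q_g$, for all obstacles counted by $N_S(Q)$. There are at most $2N_S(Q)$ marks, counted with multiplicity. Scan the gaps in order, and cut at a gap as soon as the number of marks since the previous cut for $S$, including those in this gap, exceeds $N_S(Q)/\rho$. This makes at most $2\rho$ cuts and leaves at most $N_S(Q)/\rho$ marks inside each piece. We superimpose the cuts for all $S\ni g$. At most $\rho-1$ further cuts ensure that each piece has at most $\lceil|L_g|/\rho\rceil$ entries.

Each cell is thus split into at most $(2^D+1)\rho$ cells. For each of these, $N_S$ has decreased by a factor of at least $\rho$ if $g\in S$, and it has not increased otherwise. After all groups have been treated, there are at most $Kr^{\lambda(\G)}$ cells, and each satisfies (i) and $N_S(Q)\le Nr^{-\lambda(S)}$. An obstacle whose restriction to $Q$ has support $S$ is counted by $N_S(Q)$, which proves (ii). The work is $O(m)$ for each cell created.
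\end{proof}

Cutting does not remove the corners quickly enough for our purposes. The following proposition deals with them, and is the main step of the paper. It says that we may assume the corners to be about as few as the heavy obstacles, unless two singles can be merged into a pair.

\begin{prop}\label{prop:key}
Let $\J$ be an instance of size $m$ with $h$ heavy obstacles. In time $O(m\log m)$ one can construct at most $D^2$ instances, called the \emph{children} of $\J$, whose feasible sets are contained in $X(\J)$. If $X(\J)\neq\emptyset$, one of the children has optimum $\opt(\J)$. Each child is of one of two kinds.
\begin{enumerate}
\item[(i)] A \emph{reduced} child has the same partition as $\J$ and at most $D^2(h+1)$ obstacles. The list of each single has at most $h+1$ entries, and the list of each pair is no longer than in $\J$.
\item[(ii)] In a \emph{paired} child, two singles of $\J$ have been merged into a pair, whose list is no longer than the list of one of them. The other lists and the number of obstacles are no larger than in $\J$.
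\end{enumerate}
\end{prop}

\begin{proof}
If some obstacle has empty support, then $X(\J)=\emptyset$ and we produce no child. Otherwise, give each corner the label $\{j,k\}$ formed by the two singles in its support, and label each heavy obstacle as heavy. For every obstacle whose support is one group $g$, delete the entries of $B_g$ from $L_g$. This restriction does not change the feasible set, and only labelled obstacles survive it. From now on $L_g$ and $B_g$ refer to the restricted instance. We keep the labels, even if some supports have shrunk. An obstacle labelled $\{j,k\}$ still satisfies $B_g=L_g$ for all groups $g$ other than $\{j\}$ and $\{k\}$.

\emph{The paired children.} Let $(j,k)$ be an ordered pair of distinct singles. For $t\in L_k$, let $f(t)$ be the largest $s\in L_j$ such that $(s,t)\notin B_j\times B_k$ for every obstacle $B$ labelled $\{j,k\}$, provided that such an $s$ exists. Since all $B_j$ and $B_k$ are suffixes, $f$ is defined on an initial part of $L_k$ and is nonincreasing. We merge $j$ and $k$ into a pair, whose list consists of the vectors $(x_j,x_k)=(f(t),t)$ in order of increasing $t$.

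For an arbitrary obstacle $B$, the condition $f(t)\in B_j$ holds on an initial part of the new list, and the condition $t\in B_k$ holds on a suffix. Together they define an interval, which we take as the side of $B$ for the new pair. This gives an instance $\J_{jk}$ as in (ii), with
\begin{equation}\label{eq:paired}
X(\J_{jk})=\{x\in X(\J):x_j=f(x_k)\}.
\end{equation}

\emph{The reduced child.} For each single $j$, form a sublist $L'_j$ of $L_j$. It contains the last entry of $L_j$ and, for each obstacle $B$ labelled heavy with $B_j\ne L_j$, the entry immediately before $B_j$. Thus $|L_j'|\le h+1$. Restrict the singles to these lists. Among the obstacles that now have the same label $\{j,k\}$, $j<k$, and the same side $B_j$, keep only one with largest $B_k$, since it contains the others. At most $h+1$ obstacles remain for each such label. The resulting instance $\J_0$ has at most $h+\binom D2(h+1)\le D^2(h+1)$ obstacles, and
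\begin{equation}\label{eq:reduced}
X(\J_0)=\{x\in X(\J):x_j\in L'_j\text{ for every single }j\}.
\end{equation}
There are at most $1+D(D-1)\le D^2$ children, and each is obtained by sorting and scanning.

\emph{One child retains the optimum.} Among the maximizers of $F$ on $X(\J)$, choose a point $x$ for which the sum of the single coordinates is largest. If $x_j\in L_j'$ for every single $j$, then $x\in X(\J_0)$ by \eqref{eq:reduced}.

Otherwise, fix a single $j$ with $x_j\notin L_j'$. Then $x_j$ is not the last entry of $L_j$. Let $x'$ be obtained from $x$ by replacing $x_j$ with the next entry. Since $F(x')\ge F(x)$, the choice of $x$ implies that $x'$ lies in some obstacle $B$. As $x\notin B$, we have $x_j\notin B_j$ and $x_j'\in B_j$, so $x_j$ is the entry immediately before $B_j$. Because $x_j\notin L'_j$, the obstacle $B$ is not labelled heavy. Because $B_j\ne L_j$, its label is $\{j,k\}$ for some single $k$.

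Now $x$ lies in no obstacle with this label, whereas $(s,x_k)\in B_j\times B_k$ for every $s\in L_j$ with $s>x_j$. Hence $x_j=f(x_k)$, and $x\in X(\J_{jk})$ by \eqref{eq:paired}.
\end{proof}

\begin{remark}\label{rem:support}
Every obstacle of a restriction or of a child comes from one obstacle of the original instance. If a single belongs to the support of the new obstacle, then it belonged to the support of the old one.
\end{remark}

Proposition \ref{prop:key} does not shorten the lists of the pairs. For the objective $U$ this is easy to do.

\begin{lemma}\label{lem:compress}
Let $F=U$, and let $\I$ have $N$ obstacles. In linear time one can restrict $\I$, without changing its optimum, so that the list of every pair has at most $2N+1$ entries.
\end{lemma}

\begin{proof}
Let $g=\{j,k\}$ be a pair. The ends of the intervals $B_g$ cut $L_g$ into at most $2N+1$ pieces. Moving the component $(x_j,x_k)$ within a piece does not affect the feasibility of $x$. It therefore suffices to keep, in each piece, one entry for which $x_jx_k$ is largest.
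\end{proof}

\section{The recursive algorithm}\label{sec:alg}

\subsection{Instances without obstacles}

The recursion ends with instances that have no obstacles. For $F=U$, each group can then be optimized separately, in linear time. For $F=V$, the factors of the objective link different pairs. However, the lists can be oriented so that $\log V$ becomes supermodular, and this yields the following bound. Its proof is in the appendix.

\begin{lemma}\label{lem:leaf}
Let $F=V$. An instance of size $m$ without obstacles can be solved in time $O(m\log^dm)$.
\end{lemma}

\subsection{Description and running time}

A \emph{weighting} specifies, for each partition $\G$ into singles and pairs, weights $\lambda_g\in\{0,\dots,6\}$ for its groups. We put
\[
\alpha(\G)=\lambda(\G),\qquad\beta(\G)=\max\{6-\lambda_g:g\text{ is a pair of }\G\},
\]
with $\beta(\G)=0$ when there is no pair. Let $r=\lceil2^{\sqrt{\log_2n}}\rceil$, and let $\ell$ be the least integer such that $r^{6\ell}\ge n+1$. Then $\ell=O(\sqrt{\log n})$, and
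\begin{equation}\label{eq:r}
r^{O(1)}2^{O(\ell)}=\Oh(1),\qquad r^\ell=\Oh(n^{1/6}).
\end{equation}

Each call of the algorithm receives an instance and a \emph{level} $i\in\{0,\dots,\ell\}$. The first call receives the orthant problem and the level $0$. A call proceeds as follows.
\begin{enumerate}
\item If $i=\ell$, cut every list at the ends of all obstacles. Each resulting cell is either contained in an obstacle or disjoint from all of them. Solve the cells of the second kind as instances without obstacles.
\item If $i<\ell$, apply Lemma \ref{lem:cut} with the weights of the current partition, and apply Proposition \ref{prop:key} to the restriction to each cell. If $F=U$, also apply Lemma \ref{lem:compress} to each child. Solve the reduced children at level $i+1$ and the paired children at level $i$.
\item Return a best feasible point found, if there is one.
\end{enumerate}
A chain of calls contains at most $\ell$ reduced children. It contains at most $D/2$ paired children, because each of them has two fewer singles than its parent. The algorithm therefore terminates, and by Proposition \ref{prop:key} it returns an optimal point. The weighting affects only the running time.

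\begin{defi}
A weighting is \emph{admissible} for an orthant problem if, in every instance to which the algorithm applies Proposition \ref{prop:key}, the support $S$ of every heavy obstacle satisfies $\lambda(S)\ge6$.
\end{defi}

\begin{thm}\label{thm:time}
Consider an orthant problem with an admissible weighting, and let $\Lambda\ge6$ be a constant. Suppose that
\begin{enumerate}
\item[(i)] $F=V$ and $\alpha(\G)+\beta(\G)\le\Lambda$ for all $\G$, or
\item[(ii)] $F=U$ and $\alpha(\G)\le\Lambda$ for all $\G$.
\end{enumerate}
Then the algorithm runs in time $\Oh(n^{\Lambda/6})$.
\end{thm}

\begin{proof}
Put $C=D^2(2^D+1)$ and $N_i=C^ir^{6(\ell-i)}$. Consider a call at level $i$. The chain leading to it contains exactly $i$ reduced children. Let $\G_1,\dots,\G_i$ be their partitions, and set
\[
a=\alpha(\G_1)+\dots+\alpha(\G_i),\qquad b=\beta(\G_1)+\dots+\beta(\G_i).
\]
We claim that the instance of this call has at most $N_i$ obstacles, that the lists of its singles have at most $N_i$ entries, and that the lists of its pairs have at most $N_ir^b$ entries.

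The claim holds for the first call. It passes to paired children by Proposition \ref{prop:key}(ii). For a reduced child of a call at level $i<\ell$, note that $N_i$ is a multiple of $r^6$. There are at most $2^D$ possible supports. By admissibility and Lemma \ref{lem:cut}(ii), each cell therefore has $h\le2^DN_ir^{-6}$ heavy obstacles, and so
\[
D^2(h+1)\le CN_ir^{-6}=N_{i+1}.
\]
By Proposition \ref{prop:key}(i), this bounds the number of obstacles and the lists of the singles. By Lemma \ref{lem:cut}(i), the list of a pair $g$ of the current partition $\G$ has at most $N_ir^{b-\lambda_g}\le N_{i+1}r^{b+\beta(\G)}$ entries. The claim follows.

Next we bound the time spent in one call, excluding its recursive calls. In case (i), the claim, \eqref{eq:r} and the results of Section \ref{sec:steps} show that this time is
\begin{equation}\label{eq:onecall}
\Oh\bigl(r^{6(\ell-i)+b}\bigr).
\end{equation}
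The bound also holds for $i=\ell$. Indeed, there are then at most $(2N_\ell+1)^D=\Oh(1)$ cells, and Lemma \ref{lem:leaf} applies to each cell that has to be solved. In case (ii), Lemma \ref{lem:compress} ensures that all lists have at most $2N_i+1$ entries, so \eqref{eq:onecall} holds with $b$ replaced by $0$.

It remains to count the calls. Define the \emph{type} of a call to be the sequence of partitions along the chain leading to it. This sequence has length at most $\ell+D/2+1$, so there are $2^{O(\ell)}=\Oh(1)$ types. A step of the chain keeps the partition exactly when it leads to a reduced child. The type therefore determines $i$, $a$ and $b$.

For a given type, a step to a reduced child with partition $\G$ can be taken in at most $Kr^{\alpha(\G)}$ ways. Each of the at most $D/2$ other steps can be taken in $r^{O(1)}$ ways. Hence there are at most $K^ir^{a+O(1)}=\Oh(r^a)$ calls of that type. We have $a+b\le\Lambda i$ in case (i), and $a\le\Lambda i$ in case (ii). In both cases, since $\Lambda\ge6$, the calls of one type take total time
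\[
\Oh\bigl(r^{6(\ell-i)+\Lambda i}\bigr)\le\Oh\bigl(r^{\Lambda\ell}\bigr)=\Oh\bigl(n^{\Lambda/6}\bigr).
\]
Summing over the types completes the proof.
\end{proof}

\section{Running times for the empty box problems}\label{sec:main}

We now choose the weights. The \emph{standard} weighting is $\lambda_g=2|g|$. It is admissible for every orthant problem, because the support of a heavy obstacle contains at least three coordinates. It satisfies $\alpha(\G)=2D$ and $\beta(\G)\le2$ for all $\G$. This gives our first two main results.

\begin{thm}\label{thm:anch}
For every fixed $d\ge3$, a largest empty anchored box among $n$ points of $[0,1]^d$ can be found deterministically in time $n^{d/3}\,2^{O(\sqrt{\log n})}$.
\end{thm}

\begin{proof}
Combine Lemma \ref{lem:red}(i) with Theorem \ref{thm:time}(ii), using the standard weighting, $D=d$ and $\Lambda=2d$.
\end{proof}

\begin{thm}\label{thm:gen}
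For every fixed $d\ge3$, a largest empty box among $n$ points of $[0,1]^d$ can be found deterministically in time $n^{(2d+1)/3}\,2^{O(\sqrt{\log n})}$.
\end{thm}

\begin{proof}
Combine Lemma \ref{lem:red}(ii) with Theorem \ref{thm:time}(i), using the standard weighting, $D=2d$ and $\Lambda=4d+2$.
\end{proof}

In three dimensions, Theorem \ref{thm:gen} gives the exponent $7/3$. We have not yet used that the orthant problem is centered, and doing so allows a better weighting.

\begin{thm}\label{thm:three}
A largest empty box among $n$ points of $[0,1]^3$ can be found deterministically in time $n^2\,2^{O(\sqrt{\log n})}$.
\end{thm}

\begin{proof}
Consider a centered problem with $D=6$. For every input vector and every $i$, one of $q_{2i-1}$ and $q_{2i}$ is at most $0$, while all list entries are positive. Hence no obstacle of the first instance has two opposite singles in its support. By Remark \ref{rem:support}, the same is true in all later instances. We choose the weights according to the number of pairs in $\G$.

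\emph{No pair.} Give each single weight $2$. A heavy support contains three singles, and $(\alpha,\beta)=(12,0)$.

\emph{One pair.} Two of the four singles must be opposite. Fix two such singles, and let $j$ be one of the other two. Give weight $6$ to the pair and to $j$, and weight $0$ to the remaining singles. A heavy support that omits the pair consists of at least three singles and omits one of the two fixed opposite singles, so it contains $j$. Here $(\alpha,\beta)=(12,0)$.

\emph{Two pairs.} Give weight $6$ to each pair and weight $0$ to the two singles. A heavy support contains a pair, and $(\alpha,\beta)=(12,0)$.

\emph{Three pairs.} Give weight $3$ to each pair. A heavy support contains two pairs, and $(\alpha,\beta)=(9,3)$.

In every case a heavy support has weight at least $6$, and $\alpha+\beta=12$. The result follows from Theorem \ref{thm:time}(i) with $\Lambda=12$ and from Lemma \ref{lem:red}(ii).
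\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that a largest empty anchored box can be found within the exponent $d/3$ known for the hypervolume indicator, and we have lowered the exponent for computing the dispersion in every dimension $d\ge3$. The optimal exponents remain unknown. For $d\ge4$, the additive term $1/3$ in Theorem \ref{thm:gen} comes only from the long lists attached to the pairs, and it may be possible to remove it. A smaller coefficient of $d$ would seem to require an analogue of Proposition \ref{prop:key} for obstacles that involve three coordinates. It would also be interesting to decide whether the three-dimensional problem can be solved in time $O(n^{2-\varepsilon})$ for some $\varepsilon>0$.

\appendix
\section*{Appendix}

The argument below uses the monotonicity of maximizers of supermodular functions \cite{Top78}. Monotone searching of this kind was applied to empty rectangles in \cite{AS87}.

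\begin{proof}[Proof of Lemma \ref{lem:leaf}]
Since $V$ is nondecreasing, each single may be fixed at the last entry of its list. Let $k\le d$ be the number of pairs.

\emph{Step 1: orienting the lists.} Join two coordinates if they are opposite or form a pair. The resulting graph is a union of two matchings, so it is bipartite. We can therefore mark the coordinates with $+$ and $-$ so that joined coordinates have different signs. Reversing lists where necessary, we may assume that along the list of each pair the $+$ coordinate is nondecreasing and the $-$ coordinate is nonincreasing.

Let $m_1,\dots,m_k$ be the lengths of these lists. For $u\in\prod_{s=1}^k\{1,\dots,m_s\}$, let $\Phi(u)>0$ be the value of $V$ when entry $u_s$ is taken from the $s$th list. Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. We claim that
\begin{equation}\label{eq:super}
\Phi(u\vee v)\,\Phi(u\wedge v)\ge\Phi(u)\,\Phi(v).
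\end{equation}
All factors $x_{2i-1}+x_{2i}$ are positive, so it is enough to prove the inequality for each of them. Equality holds for a factor that depends on at most one of the indices $u_s$. Any other factor has the form $\varphi(u_s)+\psi(u_t)$ with $s\ne t$, where $\varphi$ is nondecreasing and $\psi$ is nonincreasing. Equality holds again if $(u_s,u_t)$ and $(v_s,v_t)$ are comparable. In the remaining case we may assume $u_s<v_s$ and $u_t>v_t$. The left side of the inequality minus its right side is then
\[
\bigl(\varphi(v_s)-\varphi(u_s)\bigr)\bigl(\psi(v_t)-\psi(u_t)\bigr)\ge0.
\]
This proves \eqref{eq:super}.

\emph{Step 2: searching.} We show by induction on $k\ge1$ that a positive function satisfying \eqref{eq:super} on a product of $k$ integer intervals, of total length at most $m$, can be maximized in time $O(m\log^{k-1}(2m))$. Here each evaluation is assumed to take constant time, as it does for $\Phi$. For $k=1$ we scan the interval.

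For $k\ge2$, let $c$ be a median of the first interval. By the induction hypothesis we can find a maximizer $v$ subject to $v_1=c$. If $u_1<c$, then $u\vee v$ has first coordinate $c$. Hence $\Phi(u\vee v)\le\Phi(v)$, and \eqref{eq:super} gives $\Phi(u\wedge v)\ge\Phi(u)$. In the same way, $u_1>c$ implies $\Phi(u\vee v)\ge\Phi(u)$. It therefore suffices to compare $v$ with the results of recursive searches in the two products
\[
\{u:u_1<c,\ u\le v\}\qquad\text{and}\qquad\{u:u_1>c,\ u\ge v\}.
\]

This recursion has depth $O(\log(2m))$. At a given depth, the first intervals of the nonempty subproblems are disjoint, so there are at most $m$ subproblems. In every other coordinate their intervals are arranged in order, and consecutive ones share at most an endpoint. The lengths of all intervals at this depth thus add up to $O(m)$. By the induction hypothesis, one depth costs $O(m\log^{k-2}(2m))$, and summing over the depths completes the induction. Since $k\le d$, the lemma follows.
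\end{proof}

\end{document}
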